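\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{algr}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Pers}{\mathsf{Pers}}
\newcommand{\Trace}{\textnormal{\textsc{Trace}}}
\newcommand{\Pocket}{\textnormal{\textsc{Pocket}}}

\begin{document}

\title{Linear Size and Near-Linear Time for the\\ Persistent Homology Transform in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The persistent homology transform of a shape records the barcode of its height function in every direction. For a plane graph with $n$ vertices, it is a vineyard that passes through $\Theta(n^2)$ switches, so any algorithm that follows the switches takes at least quadratic time. We show that the transform is far smaller than this count suggests. Specifically,
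(i)~the persistence pairs of a simple polygon, collected over \emph{all} directions, never interleave along the polygon, and in general position there are exactly $N-H+r$ of them, where $N$, $H$, and $r$ count the vertices, the convex hull vertices, and the maximal runs of reflex vertices;
(ii)~the transform of every plane graph, and of every simplicial complex in the plane, has an exact description of size $O(n)$ that can be computed in $O(n\log n)$ time, for both ordinary and extended (up-down zigzag) persistence;
(iii)~this time is optimal for listing the changes in order, and the planar embedding is essential, since a tree in $\R^3$ can have $\Omega(n^2)$ pairs along one circle of directions.
\end{abstract}

\section{Introduction}

A \emph{vineyard} follows the barcode of a filtration that changes over time. Cohen-Steiner, Edelsbrunner, and Morozov~\cite{CEM06} compute it by breaking the change into \emph{switches} of consecutive simplices, each handled in $O(m)$ time for a filtration of length $m$. For graphs, Dey, Hou, and Parsa~\cite{DHP23} reduce the cost of a switch to $O(\log m)$ for ordinary persistence and to $O(\sqrt m\log m)$ for zigzag persistence. Other work gives fast updates for time series~\cite{CEHO24}, groups switches into larger moves~\cite{PP21}, or maintains a discrete Morse vector field along the vineyard~\cite{WNM26}. Once a switch on a graph takes logarithmic time, the main remaining cost of a vineyard is the \emph{number} of switches.

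A prominent vineyard is the \emph{persistent homology transform} (PHT) of Turner, Mukherjee, and Boyer~\cite{TMB14}, in which a shape is filtered by height and the direction of the height varies. The PHT determines the shape~\cite{TMB14,CMT22}, and it has been used to compare outlines and binary images~\cite{TMB14,TRM24} and to reconstruct plane graphs~\cite{Bel20}. In practice it is usually approximated by sampling directions. The standard exact description divides the directions into regions on which the order of the vertices is constant~\cite{CMT22}. For $n$ generic points in the plane there are $n(n-1)$ regions. Passing through them with the updates of~\cite{DHP23} takes $O(n^2\log n)$ time for a plane graph, and $O(n^{2.5}\log n)$ time if their zigzag update is used for extended persistence. To our knowledge, no subquadratic bound was known on the time to compute the PHT or on its size, even for simple polygons.

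We prove that the PHT in the plane has linear size, and we compute it without going through the switches. Our results are as follows:
\begin{enumerate}
\item Let $P$ be a simple polygon in general position with $N$ vertices, $H$ convex hull vertices, and $r$ maximal runs of reflex vertices. Over all directions, exactly $N-H+r$ pairs of vertices are ever paired by persistence. No two of these pairs interleave along $P$, and each is paired on a single arc of directions and on the opposite arc. A short recursion lists the pairs and their arcs in $O(N\log N)$ time. See Section~\ref{sec:polygon}.

\item For every simplicial complex in the plane with $n$ vertices, and in particular every plane graph, the PHT and the extended PHT consist of $O(n)$ pieces. They can be computed exactly and deterministically in $O(n\log n)$ time and $O(n)$ space, with no general position assumption. Afterwards, the $k$ bars in any given direction can be reported in $O(\log n+k)$ time. See Section~\ref{sec:complex}.

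\item Listing the changes of the PHT in order requires $\Omega(n\log n)$ time in the algebraic computation tree model. The linear size bound fails if edges may cross, and it fails for embedded trees in $\R^3$. See Section~\ref{sec:lower}.
\end{enumerate}

The main new ingredient is a monotonicity property (Proposition~\ref{prop:key}). A persistence pair of a curve is witnessed by three consecutive passages across a strip. If the curve is simple, the first and third passages lie on opposite sides of the second. Tilting the strip in one of the two senses then preserves the witness, so the pair survives until an event on the convex hull of the second passage. Hence, if each pair is followed in its own sense of rotation, its next event depends only on the part of the curve between its two vertices.

Several other ingredients come from earlier work. The description of one-dimensional persistence pairs by \emph{windows} follows Biswas et al.~\cite{BCES24}, and the handedness of bars in a time series was studied by Baryshnikov~\cite{Bar19}. For a fixed direction, the relation between the persistence of a region and that of its boundary is due to Edelsbrunner and Kerber~\cite{EK12} and Turner, Robins, and Morgan~\cite{TRM24}. We include short proofs of the cases we need. Our recursion splits a path at convex hull vertices, as the Douglas--Peucker simplification does~\cite{DP73,HS98}, and our count is in the spirit of Fabricius-Bjerre's relation between double tangents and inflections~\cite{FB62}.

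\section{Preliminaries}

\paragraph{Persistent homology transform.}
Let $K$ be a finite simplicial complex linearly embedded in $\R^2$, which we identify with its underlying space. If $K$ has $n$ vertices, then it has $O(n)$ simplices. A \emph{plane graph} is such a complex without triangles. For $\theta\in\Sp:=\R/2\pi\Z$, the \emph{height} of a point is
\[
h_\theta(x,y)=x\cos\theta+y\sin\theta .
\]
We write $\Pers_j(K,\theta)$ for the barcode in dimension $j$ of the sublevel sets $K\cap\{h_\theta\le s\}$, with coefficients in a field. The PHT of $K$ is the map $\theta\mapsto\Pers_*(K,\theta)$. By stability~\cite{CCGGO09}, it is continuous in the bottleneck distance.

Bars in dimension $0$ follow the elder rule. Suppose that two components merge at a vertex $q$, and let $p$ be the higher of their two lowest points. Then $[h_\theta(p),h_\theta(q))$ is a finite bar, and we call $\{p,q\}$ a \emph{persistence pair} at $\theta$.

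\paragraph{Extended transform.}
Extended persistence~\cite{CEH09} is equivalent to the persistence of an \emph{up-down} zigzag filtration~\cite{CdSM09}, which grows from $\varnothing$ to $K$ through the sublevel sets and then shrinks to $\varnothing$ through the superlevel sets. In the terminology used in~\cite{DHP23}, its \emph{closed-open} intervals are the finite bars of $h_\theta$, and its \emph{open-closed} intervals correspond to the finite bars of $h_{\theta+\pi}=-h_\theta$. The remaining, \emph{closed-closed}, intervals are determined by the images in $\Hm_*(K)$ of the homology of the sublevel and superlevel sets. The \emph{extended PHT}~\cite{TRM24} records all these intervals for every $\theta$.

\paragraph{Pieces.}
The output of our algorithms has the following form.

\begin{definition}
A \emph{piece} is a triple $(p,q,I)$ of two vertices and an arc $I\subseteq\Sp$, labeled with a dimension and an interval type. At each $\theta\in I$ it contributes the bar with ends $h_\theta(p)$ and $h_\theta(q)$. For an infinite bar, $q$ is omitted. A list of pieces \emph{describes} the (extended) PHT if, for every $\theta$, the barcode consists exactly of the bars contributed at $\theta$.
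\end{definition}

Running times are in the real RAM model. Directions are stored as vectors, so no trigonometric functions are evaluated.

\paragraph{Polygons.}
A \emph{simple polygon} $P$ is a simple closed polygonal curve with vertices $v_0,\dots,v_{N-1}$, indexed modulo $N$. We write $P[a,b]$ for the subpath running forward from $v_a$ to $v_b$. A set of vertices is in \emph{general position} if no two distinct pairs of them span parallel or equal lines. Then at most one pair of vertices is \emph{tied} in height in any direction, and a direction with no tie is called \emph{generic}. An edge of $P$ is an \emph{inflection} if $P$ turns left at one of its ends and right at the other. A polygon with $r$ maximal runs of reflex vertices has $2r$ inflections. We use the standard fact that the convex hull vertices of $P$ appear along $P$ in the same cyclic order as along the hull.

\section{Computing the transform of a simple polygon}\label{sec:polygon}

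In this section, $P$ is a simple polygon in general position. It is convenient to identify opposite directions, so directions are taken in $\Theta:=\R/\pi\Z$. When we say ``higher'' or ``lower'', we have chosen one of the two representatives in $\Sp$.

\begin{definition}[Cone]
The \emph{cone} $C(a,b)\subseteq\Theta$ is the set of directions in which $v_a$ and $v_b$ have different heights and all other points of $P[a,b]$ have heights strictly between these two.
\end{definition}

The representatives in which $v_a$ is the higher end form an intersection of open half-circles. So a nonempty cone is an open arc of length at most $\pi$. If $b=a+1$, both of its ends are the normal direction of the edge $v_av_b$. Otherwise, at each end of the cone, exactly one interior vertex of $P[a,b]$ is tied with $v_a$ or with $v_b$. (A tie between $v_a$ and $v_b$ there would make three vertices collinear.)

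\begin{definition}[Window]\label{dfn:window}
The subpath $P[a,b]$ is a \emph{window} at $\theta$ if $\theta\in C(a,b)$ and the following hold for the representative in which $v_a$ is higher than $v_b$:
\begin{description}
\item[(W1)] Walking forward from $v_b$, the polygon stays strictly higher than $v_b$ until it reaches a point strictly higher than $v_a$.
\item[(W2)] Walking backward from $v_a$, the polygon stays strictly lower than $v_a$ until it reaches a point strictly lower than $v_b$.
\end{description}
\end{definition}

See Figure~\ref{fig:window}a. Each of (W1) and (W2) is witnessed by finitely many strict inequalities between vertex heights, so it survives a small change of $\theta$. The definition does not depend on the orientation of $P$: reversing $P$ and passing to the other representative exchanges (W1) and (W2).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
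\draw[dashed,gray] (-0.7,0)--(4.7,0);
\draw[dashed,gray] (-0.7,2)--(4.7,2);
\draw (-0.3,-0.4)--(0.3,1.1)--(0.7,0.7)--(1.4,2);
\draw[very thick] (1.4,2)--(2.3,1.0)--(1.9,0.6)--(2.6,0);
\draw[->] (2.6,0)--(3.3,1.3)--(3.7,0.9)--(4.2,2.4);
\fill (1.4,2) circle (1.6pt) node[above]{$v_a$};
\fill (2.6,0) circle (1.6pt) node[below]{$v_b$};
\fill (-0.14,0) circle (1.3pt) node[above left]{$y$};
\fill (4.067,2) circle (1.3pt) node[below right]{$z$};
\node at (0.7,1.4){$\alpha$};
\node at (2.15,1.5){$\gamma$};
\node at (3.25,0.6){$\beta$};
\node at (2,-0.8){(a)};
\begin{scope}[xshift=6.8cm]
\draw[dashed,gray] (-0.7,0)--(4.7,0);
\draw[dashed,gray] (-0.7,2)--(4.7,2);
\draw (-0.2,-0.4)--(0.7,2);
\draw[very thick] (0.7,2)--(1.6,0)--(2.4,1.2)--(3.2,0);
\draw[->] (3.2,0)--(4.1,2.4);
\fill (0.7,2) circle (1.6pt) node[above]{$v_a$};
\fill (1.6,0) circle (1.6pt) node[below]{$v_c$};
\fill (2.4,1.2) circle (1.6pt) node[above]{$v_d$};
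\fill (3.2,0) circle (1.6pt) node[below]{$v_b$};
\node at (2,-0.8){(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A window $\gamma=P[a,b]$ and the walks $\alpha,\beta$ that witness it. (b) At the end of the cone, an interior vertex $v_c$ is tied with $v_b$. The recursion continues with $P[a,c]$, $P[c,d]$, and $P[d,b]$.}
\label{fig:window}
\end{figure}

The \emph{sense} of a subpath $P[a,b]$ is counterclockwise if $P$ turns left at $v_a$, and clockwise if $P$ turns right at $v_a$. The algorithm rotates each window in its own sense. It keeps no global current direction and no event queue.

\begin{algr}[All persistence pairs of a simple polygon]\label{alg:polygon}
For every two convex hull vertices $v_c,v_{c'}$ that are consecutive along $P$, call $\Pocket(c,c')$. The two procedures are as follows:
\begin{description}
\item[$\Pocket(c,c')$:] If $c'=c+1$, stop. Otherwise, let $\theta$ be the direction normal to the line $v_cv_{c'}$, and let $v_d$ be the vertex of $P[c,c']$ farthest from this line. Call $\Trace(c,d,\theta)$ and $\Trace(d,c',\theta)$.

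\item[$\Trace(a,b,\theta)$:] Rotate from $\theta$ in the sense of $P[a,b]$ until reaching an end $\theta'$ of $C(a,b)$. \emph{Report} $P[a,b]$ together with the open arc swept from $\theta$ to $\theta'$. If $b=a+1$, stop. Otherwise, let $v_c$ be the interior vertex of $P[a,b]$ that is tied at $\theta'$.
\begin{itemize}
\item If $v_c$ is tied with $v_b$, call $\Trace(a,c,\theta')$ and $\Pocket(c,b)$ (see Figure~\ref{fig:window}b).
\item If $v_c$ is tied with $v_a$, call $\Pocket(a,c)$ and $\Trace(c,b,\theta')$.
\end{itemize}
\end{description}
\end{algr}

\paragraph{Data structure for subpath hulls.}
We use the following result of Wang~\cite{Wan20}, which refines the compact interval trees of Guibas, Hershberger, and Snoeyink~\cite{GHS91}. A simple polygonal path with $N$ vertices can be preprocessed in $O(N)$ time and space so that, for any subpath, the following take $O(\log N)$ time:
\begin{itemize}
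\item finding the extreme vertex of the subpath in a given direction;
\item finding the two tangents to the convex hull of the subpath from a point outside this hull.
\end{itemize}
We build the structure for each subpath between consecutive hull vertices of $P$. A call to $\Pocket$ needs one extreme vertex query. The cone $C(a,b)$ and the vertices tied at its ends are determined by the edges of the convex hull of $P[a,b]$ at $v_a$ and $v_b$. These edges are the tangents from $v_a$ to the hull of $P[a+1,b]$ and from $v_b$ to the hull of $P[a,b-1]$. So a call to $\Trace$ needs two tangent queries.

\paragraph{Time complexity.}
Every call either stops at a single edge or divides its subpath between two subcalls. There are therefore fewer than $2N$ calls, and Algorithm~\ref{alg:polygon} takes $O(N\log N)$ time and $O(N)$ space.

\subsection{Justification for Algorithm~\ref{alg:polygon}}

We first show that everything reported is a persistence pair. We then show that nothing is missed, and finally count the reports.

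\subsubsection{Justification for rotating a window}

\begin{proposition}\label{prop:window-pair}
If $P[a,b]$ is a window at a generic $\theta\in\Theta$, then $\{v_a,v_b\}$ is a persistence pair of $P$ for both representatives of $\theta$.
\end{proposition}
\begin{proof}
By reversing $P$ if necessary, assume that $v_a$ is higher than $v_b$. Consider the points of $P$ strictly lower than $v_a$. Since $\theta\in C(a,b)$ and (W1) holds, the component that follows $v_a$ has $v_b$ as its lowest point. By (W2), the component that precedes $v_a$ contains a point lower than $v_b$. So the two components are different, and the elder rule pairs $v_b$ with $v_a$.
\end{proof}

The next proposition is where the simplicity of $P$ is used in an essential way.

\begin{proposition}[Monotonicity]\label{prop:key}
Let $P[a,b]$ be a window at $\theta$. Rotate from $\theta$ in the sense of $P[a,b]$ until reaching an end $\theta'$ of $C(a,b)$. Then:
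\begin{enumerate}
\item $P$ turns left at one of $v_a,v_b$ and right at the other.
\item $P[a,b]$ is a window at every direction passed before $\theta'$.
\item If $b\neq a+1$, then \textup{(W1)} and \textup{(W2)} also hold at $\theta'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Rotate the plane so that $\theta$ points upward and $v_a$ is higher than $v_b$. Let $S$ be the closed horizontal strip between $v_b$ and $v_a$, and let $\gamma=P[a,b]$. Let $\alpha$ be the backward walk from $v_a$ up to its first point $y$ on the bottom line of $S$. Let $\beta$ be the forward walk from $v_b$ up to its first point $z$ on the top line. By (W1) and (W2), both walks exist and lie in $S$. Along $P[b,a]$, we first meet $\beta$, then a point above $S$, later a point below $S$, and finally $\alpha$. Since $P$ is simple, $\alpha$ and $\beta$ are disjoint, and they meet $\gamma$ only in $v_a$ and $v_b$ respectively.

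The path $\gamma$ divides $S$ into a left part and a right part. Each of $\alpha\setminus\{v_a\}$ and $\beta\setminus\{v_b\}$ lies in one part. Suppose that both lie in the left part. Then $z$ is to the left of $v_a$, and $v_b$ is to the right of $y$. So $\alpha$ separates $z$ from $v_b$ in $S$, and $\beta$ must meet $\alpha$, a contradiction. For the same reason they do not both lie in the right part.

A reflection exchanges left and right turns and also the two senses of rotation. We may thus assume that $\alpha$ lies on the left and $\beta$ on the right. At the local maximum $v_a$, the incoming edge is then to the left of the outgoing edge, so $P$ turns right. At the local minimum $v_b$, the incoming edge is also to the left of the outgoing edge, so $P$ turns left. This proves the first claim and shows that the sense of $P[a,b]$ is clockwise.

Let $\varphi$ be a direction passed during the clockwise rotation, allowing $\varphi=\theta'$ if $b\ne a+1$. The angle from $\theta$ to $\varphi$ lies strictly between $0$ and $\pi$, so $h_\varphi$ strictly increases from left to right along every horizontal line. Since $\varphi$ lies in the closure of the cone,
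\[
h_\varphi(v_b)\le h_\varphi(x)\le h_\varphi(v_a)\qquad\text{for all }x\in\gamma .
\]
Every point of $\alpha\setminus\{v_a\}$ has a point of $\gamma$ horizontally to its right, so its $\varphi$-height is less than $h_\varphi(v_a)$. Moreover, $y$ is horizontally to the left of $v_b$, so $h_\varphi(y)<h_\varphi(v_b)$. This is (W2) at $\varphi$. In the same way, every point of $\beta\setminus\{v_b\}$ has $\varphi$-height greater than $h_\varphi(v_b)$, and $h_\varphi(z)>h_\varphi(v_a)$. This is (W1) at $\varphi$.
\end{proof}

\subsubsection{Justification for the recursive calls}

\begin{definition}
A call $\Trace(a,b,\theta)$ is \emph{valid} if $\theta\in C(a,b)$ and, among the directions sufficiently close to $\theta$, the subpath $P[a,b]$ is a window at all those on one side of $\theta$ and at none on the other side.

A call $\Pocket(c,c')$ is \emph{valid} if the following hold in one of the two directions of $\Sp$ in which $v_c$ and $v_{c'}$ are tied. First, all interior vertices of $P[c,c']$ are strictly higher than $v_c$. Second, walking away from $P[c,c']$ at either end, the polygon stays strictly higher than $v_c$ until it reaches a point strictly higher than all of $P[c,c']$.
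\end{definition}

\begin{proposition}\label{prop:valid}
Every call made by Algorithm~\ref{alg:polygon} is valid, and every reported subpath is a window at all directions of its reported arc.
\end{proposition}
\begin{proof}
We use induction along the recursion.

\emph{Initial calls.} Choose the direction in which the hull edge $v_cv_{c'}$ is at the bottom. All other vertices are strictly higher. The unique highest vertex of $P$ is a hull vertex, so it lies outside $P[c,c']$. The walk away from either end reaches it before the other end. Hence $\Pocket(c,c')$ is valid.

\emph{Subcalls of a valid $\Pocket(c,c')$.} Use the direction $\theta$ from the definition of validity. The unique highest vertex of $P[c,c']$ is $v_d$, so $\theta\in C(d,c')$. Consider $P[d,c']$ at directions close to $\theta$. Condition (W1) holds by the validity of the call. On the side where $v_c$ is lower than $v_{c'}$, the backward walk from $v_d$ to $v_c$ witnesses (W2). On the other side, this walk stays higher than $v_{c'}$, and it continues to do so beyond $v_c$ until it rises above $v_d$. So (W2) fails there. Hence $\Trace(d,c',\theta)$ is valid. Reversing $P$ gives the same conclusion for $\Trace(c,d,\theta)$.

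\emph{The report of a valid $\Trace(a,b,\theta)$.} The side of $\theta$ on which $P[a,b]$ is a window must be the side entered by rotating in the sense of $P[a,b]$. Otherwise, since $\theta$ is interior to the cone, Proposition~\ref{prop:key} would carry the window across $\theta$ to the other side. By Proposition~\ref{prop:key} again, $P[a,b]$ is a window on the whole reported arc. If $b\ne a+1$, then (W1) and (W2) also hold at $\theta'$.

\emph{Subcalls of a valid $\Trace(a,b,\theta)$.} Validity does not depend on the orientation of $P$, so we may assume that $v_c$ is tied with $v_b$. Choose the representative of $\theta'$ in which $v_a$ is higher than $v_b$. All interior vertices of $P[a,b]$ other than $v_c$ have heights strictly between those of $v_b$ and $v_a$. The backward walk from $v_c$ to $v_a$ and the forward walk given by (W1) show that $\Pocket(c,b)$ is valid.

We also have $\theta'\in C(a,c)$. Consider $P[a,c]$ at directions close to $\theta'$. Condition (W2) is inherited from $P[a,b]$, because $v_b$ and $v_c$ are tied at $\theta'$. On the side where $v_c$ is lower than $v_b$, the path $P[c,b]$ followed by the walk given by (W1) for $P[a,b]$ witnesses (W1) for $P[a,c]$. On the other side, the forward walk from $v_c$ meets the lower vertex $v_b$ before any point higher than $v_a$, so (W1) fails. Hence $\Trace(a,c,\theta')$ is valid.
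\end{proof}

\subsubsection{Justification for completeness}

\begin{proposition}\label{prop:complete}
Let $\theta$ be generic. Every local extremum of the height on $P$, other than the global minimum and maximum, is an end of a reported subpath whose reported arc contains $\theta$.
\end{proposition}
\begin{proof}
The directions at which a vertex $v$ is a local extremum, with ties allowed, form a closed arc $A_v\subset\Theta$ of length less than $\pi$. Orient $A_v$ from the normal of the incoming edge to the normal of the outgoing edge. This orientation is counterclockwise if $P$ turns left at $v$, and clockwise otherwise. Glue the arcs $\{v\}\times A_v$ end to end in the order of the vertices. The result is an oriented circle $\Gamma$ with one gluing point for each edge of $P$. We say that a report of $P[a,b]$ \emph{covers} the points $(v_a,\varphi)$ and $(v_b,\varphi)$ of $\Gamma$ for all $\varphi$ in its arc.

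Assign to a call $\Trace(a,b,\varphi)$ the arc of $\Gamma$ running forward from $(v_a,\varphi)$ to $(v_b,\varphi)$. Assign to $\Pocket(c,c')$ the arc from $(v_c,\varphi)$ to $(v_{c'},\varphi)$, where $\varphi$ is normal to $v_cv_{c'}$. These points belong to $\Gamma$ because the calls are valid. We claim that a call and its descendants cover the arc assigned to it, except for points at which the direction is not generic.

A call $\Pocket(c,c+1)$ is assigned a single gluing point. Any other call to $\Pocket$ divides its arc between its two subcalls at $(v_d,\varphi)$. Now consider $\Trace(a,b,\varphi)$, whose rotation ends at some $\varphi'$. By the definition of the sense, the rotation moves $(v_a,\varphi)$ forward along $\Gamma$. Since $P$ turns the other way at $v_b$, it moves $(v_b,\varphi)$ backward. So the report covers an initial and a final portion of the assigned arc, and what remains runs from $(v_a,\varphi')$ to $(v_b,\varphi')$. If $b=a+1$, this is a single gluing point. Otherwise it is divided between the two subcalls at $(v_c,\varphi')$. All division points are at directions with a tie, and the claim follows by induction.

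Finally, at a hull vertex $v$, the polygon and its hull turn the same way. Hence the part of $\Gamma$ between the arcs of the two initial calls at $v$ consists of the points $(v,\varphi)$ with $\varphi$ between the normals of the two hull edges at $v$. At these directions $v$ is a global extremum.
\end{proof}

\subsubsection{Counting the pairs}

\begin{proposition}\label{prop:count}
Suppose that $P$ has $H$ hull vertices and $2r$ inflections. Then exactly $r$ calls to $\Pocket$ make subcalls, and there are exactly $N-H+r$ calls to $\Trace$.
\end{proposition}
\begin{proof}
Let $t_0$ and $t_1$ count the calls to $\Trace$ without and with subcalls. Define $p_0$ and $p_1$ in the same way for $\Pocket$. Every edge of $P$ is the subpath of exactly one call without subcalls. If this is a call to $\Trace$, the edge is an inflection by Proposition~\ref{prop:key}. If it is a call to $\Pocket$, then by validity the two neighboring edges lie on the same side of the line through the edge, so it is not an inflection. Thus $t_0=2r$ and $p_0=N-2r$. Counting the calls according to where they are made gives
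\[
t_0+t_1=t_1+2p_1,\qquad p_0+p_1=H+t_1 .
\]
Hence $p_1=r$, $t_1=N-H-r$, and $t_0+t_1=N-H+r$.
\end{proof}

These propositions yield our first theorem.

\begin{theorem}\label{thm:polygon}
Let $P$ be a simple polygon in general position with $N$ vertices, $H$ hull vertices, and $2r$ inflections. Exactly $N-H+r$ pairs of vertices are persistence pairs of $P$ at some generic direction. Each of them is a persistence pair precisely at the generic directions in one open arc of $\Theta$, and no two of them interleave along $P$. Algorithm~\ref{alg:polygon} lists the pairs and their arcs in $O(N\log N)$ time and $O(N)$ space.
\end{theorem}
\begin{proof}
Fix a generic direction. By Propositions~\ref{prop:window-pair} and~\ref{prop:valid}, every report whose arc contains it gives a persistence pair. By Proposition~\ref{prop:complete}, these pairs include every local minimum other than the global one, so there are no other persistence pairs.

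Any two reported subpaths are strictly nested or share no edge, so their ends do not interleave. They also cannot have the same two ends. If they did, they would together cover $P$, whereas each lies in the subpath of one of the $H\ge3$ initial calls. So every pair is reported once, and Proposition~\ref{prop:count} gives the number of pairs.
\end{proof}

\section{Computing the transform of plane graphs and complexes}\label{sec:complex}

We now pass from curves to regions, and from regions to arbitrary complexes in the plane.

\subsection{Polygonal regions}

A \emph{polygonal region} $M$ is a compact connected surface in $\R^2$ whose boundary consists of finitely many disjoint simple polygons. In this subsection, its vertices are in general position. A vertex is \emph{convex} if the angle of $M$ there is less than $\pi$, and \emph{reflex} otherwise. By Proposition~\ref{prop:key}, every window of a boundary polygon has one convex end and one reflex end. The following is a case of the results in~\cite{EK12,TRM24}.

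\begin{proposition}\label{prop:region}
Run Algorithm~\ref{alg:polygon} on each boundary polygon of $M$, and let $\theta\in\Sp$ be generic. The persistence pairs of $M$ at $\theta$ are exactly the ends of those reported subpaths whose arc contains $\theta$ modulo $\pi$ and whose lower end is convex.
\end{proposition}
\begin{proof}
Take such a subpath. By reversing its polygon if necessary, assume that its lower end is $v_b$. Define $\beta$, $\gamma$, and $z$ as in the proof of Proposition~\ref{prop:key}. The path $\gamma\cup\beta$ and the segment $zv_a$ bound a closed disk $D$ whose lowest point is $v_b$. Both $D$ and $M$ have an angle less than $\pi$ at $v_b$, so they lie on the same side of $\gamma\cup\beta$. The points just outside $D$ along this path are therefore not in $M$.

Let $M'$ be the set of points of $M$ strictly lower than $v_a$. It follows that $M'\cap D$ is both open and closed in $M'$. So the component of $M'$ containing $\gamma\setminus\{v_a\}$ lies in $D$, and its lowest point is $v_b$. The walk in (W2) leaves $v_a$ inside $M'$ and reaches a point lower than $v_b$, so it lies in a different and older component. The two components merge at $v_a$, and $\{v_b,v_a\}$ is a persistence pair of $M$.

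Conversely, every bar in dimension $0$ is born at a local minimum $p$ of the height on $M$. Such a point is a convex vertex and a local minimum of its boundary polygon. If $p$ is the lowest point of that polygon, then convexity implies that $M$ lies inside the polygon. In this case $p$ is the lowest point of $M$, and its bar is infinite. Otherwise, by Proposition~\ref{prop:complete}, $p$ is the lower end of a reported subpath whose arc contains $\theta$.
\end{proof}

Each reported arc has two lifts to $\Sp$, and the convex end is the lower end on exactly one of them. So each report gives exactly one piece of the PHT of $M$.

The recursion also shows how the pieces join into \emph{vines}, that is, into bars that move continuously as the direction turns. Vines of star-shaped regions were studied by Arya et al.~\cite{Ary24}. The following holds for all polygonal regions.

\begin{corollary}\label{cor:vines}
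If the boundary of $M$ has $2r$ inflections in total, then the pieces for the finite bars of $M$ join into exactly $r$ vines. Each vine begins and ends with a bar of length zero at an inflection, and each inflection is an end of exactly one vine.
\end{corollary}
\begin{proof}
A call to $\Trace$ that does not stop makes exactly one further call to $\Trace$, in which one end of the window is replaced by a vertex tied with it. Since the ends of a window turn in opposite ways, the new vertex turns the same way as the old one. So the two windows have the same sense, and their pieces join continuously. Following these calls leads to an inflection, where the bar shrinks to length zero.

Every maximal chain of such calls starts at a subcall of some $\Pocket(c,c')$. The two windows $P[c,d]$ and $P[d,c']$ have opposite senses, and their pieces give the same bar at their common starting direction. So the two chains form one vine. By Proposition~\ref{prop:count} and its proof, there are $r$ vines, and their $2r$ ends are the inflections.
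\end{proof}

In particular, none of these vines is a closed loop. For a region without holes, there are as many vines as there are maximal runs of reflex vertices, however the boundary winds.

\subsection{General complexes}

Barcodes are additive over connected components, so assume that $K$ is connected. A \emph{face} of $K$ is a component of $\R^2\setminus K$. After sorting the edges around each vertex in $O(n\log n)$ time, we can trace the boundary walks of all faces. Their total length is $O(n)$.

\begin{proposition}\label{prop:closed}
For every $\theta$, there are no finite bars in $\Pers_1(K,\theta)$. The only closed-closed interval in dimension $0$ pairs the lowest and highest points of $K$. The closed-closed intervals in dimension $1$ pair the highest and lowest boundary points of each bounded face.
\end{proposition}
\begin{proof}
The claim in dimension $0$ follows from connectivity. By Alexander duality, winding numbers identify the first homology of a compact polyhedron in $\R^2$ with the vector space spanned by the bounded components of its complement. For $K\cap\{h_\theta\le s\}$, these components are exactly the bounded faces of $K$ contained in $\{h_\theta\le s\}$. So the first homology of this sublevel set injects into $\Hm_1(K)$, and its image is spanned by these faces. The same holds for superlevel sets. The bounded faces thus form a basis of $\Hm_1(K)$ that is compatible with both filtrations, which gives the stated intervals.
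\end{proof}

The pieces for these intervals, and hence for the infinite bars of the ordinary PHT, are obtained by computing the convex hull of $K$ and of each bounded face and rotating two parallel tangents around each hull. This gives $O(n)$ pieces in $O(n\log n)$ time. There is no homology in dimension $2$, so it remains to find the finite bars in dimension $0$.

\paragraph{Converting to a polygonal region.}
We replace $K$ by a thin neighborhood. Fix a triangle $T$ with the origin in its interior, and let $M_\varepsilon$ be the Minkowski sum $K+\varepsilon T$. For small $\varepsilon>0$, this is a polygonal region with one boundary polygon in each face of $K$. The polygon is obtained from the boundary walk of the face by shifting each edge into the face. At a corner $v$ where the face has an angle less than $\pi$, the two shifted edges are cut off where they meet. At a corner with a larger angle, they are joined along the boundary of $v+\varepsilon T$, and at a straight corner they are collinear. So $M_\varepsilon$ has $O(n)$ vertices, each of the form $v+\varepsilon w$ for a vertex $v$ of $K$ and a vector $w$ that does not depend on $\varepsilon$.

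As $\varepsilon$ decreases to $0$, the boundary polygons sweep $M_\varepsilon\setminus K$. This gives a deformation retraction onto $K$ that moves every point by $O(\varepsilon)$. The sublevel persistence modules of $M_\varepsilon$ and $K$ are therefore $O(\varepsilon)$-interleaved in every direction. By stability~\cite{CCGGO09}, their barcodes are at bottleneck distance $O(\varepsilon)$. This remains true after a much smaller perturbation that puts the vertices of $M_\varepsilon$ in general position.

We treat $\varepsilon$ and the second perturbation symbolically~\cite{EM90}. Every test in Algorithm~\ref{alg:polygon} and its data structure is the sign of a polynomial of constant degree in the coordinates of a constant number of vertices. So each test still takes constant time.

\begin{algr}[Finite bars of a connected complex]\label{alg:complex}
Do the following:
\begin{enumerate}
\item Construct the perturbed boundary polygons of $M_\varepsilon$ and run Algorithm~\ref{alg:polygon} on each.
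\item Turn each report into a piece $(p,q,I)$, where $p$ is the convex end, $q$ is the reflex end, and $I$ is the lift of the reported arc on which $p$ is lower than $q$.
\item Replace $p$, $q$, and the ends of $I$ by their limits as the perturbations tend to zero. Discard the piece if $p=q$ or if $I$ shrinks to a point.
\item Add the clockwise end of each remaining arc to the arc, unless the bar has length zero there.
\end{enumerate}
\end{algr}

\begin{proposition}\label{prop:limit}
For every $\theta\in\Sp$, the pieces produced by Algorithm~\ref{alg:complex} contribute exactly the finite bars of $\Pers_0(K,\theta)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:region} and continuity, the pieces of Step~2 give the finite bars of the perturbed region at every direction that is not an end of one of their arcs. Suppose first that $\theta$ is not a limit of such ends. For sufficiently small perturbations, an arc then contains $\theta$ if and only if its limit does. The bars of these pieces converge to the bars of the limit pieces, and the barcode of the perturbed region converges to that of $K$. So the finite bars of $K$ are the limit bars of positive length.

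If $p\ne q$ in a limit piece, then $h_\varphi(q)-h_\varphi(p)$ is a nonzero sinusoid in $\varphi$ that is nonnegative on $I$. It is therefore positive in the interior of $I$. Thus Step~3 discards exactly the bars of length zero at $\theta$.

Only finitely many directions remain. At each of them, Step~4 assigns the limit of the barcodes from the counterclockwise side, which is correct by the continuity of the PHT.
\end{proof}

The pieces for the open-closed intervals are the same pieces with their arcs rotated by $\pi$. We have proved our main result.

\begin{theorem}\label{thm:main}
Let $K$ be any simplicial complex linearly embedded in $\R^2$, with $n$ vertices. The PHT and the extended PHT of $K$ are described by $O(n)$ pieces, which can be computed deterministically in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

Sorting the ends of the arcs and storing the arcs in an interval tree~\cite{BCKO08} gives the following.

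\begin{corollary}\label{cor:query}
In $O(n\log n)$ time and $O(n)$ space, one can list the $O(n)$ beginnings and ends of pieces in angular order, and build a data structure that reports the $k$ bars in any query direction in $O(\log n+k)$ time.
\end{corollary}

\begin{remark*}
Theorem~\ref{thm:main} removes the need to sample directions. The integral over $\Sp$ of any quantity that is a sum over the bars becomes a sum of $O(n)$ integrals, one for each piece. For polynomial functions of the ends of the finite bars, such as total persistence, each integral has a closed form.

The theorem also covers some vineyards that are not presented geometrically. Let $f,g$ be functions on the vertices of a graph such that $v\mapsto(f(v),g(v))$ gives a straight-line embedding. Up to a positive factor, $(1-t)f+tg$ is a height function, so its vineyard has $O(n)$ pieces and can be computed in $O(n\log n)$ time. Likewise, the points $(i,y_i)$ of a time series always form an embedded path. So the same bounds hold for the barcodes of $y_i-ti$ over all linear trends $t\in\R$.
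\end{remark*}

\section{Lower bounds}\label{sec:lower}

The exact count in Theorem~\ref{thm:polygon} shows that the linear size bound is tight. The time bound in Corollary~\ref{cor:query} is tight as well.

\begin{proposition}
In the algebraic computation tree model, listing the beginnings and ends of the pieces of a PHT in angular order takes $\Omega(n\log n)$ time, even for an $x$-monotone path.
\end{proposition}
\begin{proof}
Given $s_1,\dots,s_k\in(0,1)$, build a path whose edges have unit width and slopes
$2,s_1,2,s_2,\dots,2,s_k,2$. For $t\in(0,1)$, the function $y-tx$ is a positive multiple of a height function. Its number of finite bars is the number of descending edges, which is the number of $i$ with $s_i<t$. The ordered list therefore gives the $s_i$ in sorted order, with multiplicities. This decides element distinctness, which requires $\Omega(k\log k)$ steps~\cite{Ben83}.
\end{proof}

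Finally, Theorem~\ref{thm:main} depends on the heights coming from an embedding in the plane. Planarity of the abstract graph does not suffice. Eppstein~\cite{Epp21} showed that, under linearly varying edge weights, even the minimum spanning tree of a planar graph can change $\Omega(n\log n)$ times. The pairing can change quadratically often on a tree.

\begin{proposition}
For every $k\ge2$, there is a tree with $2k+1$ vertices embedded in $\R^3$ that has at least $k(k-1)$ distinct persistence pairs as the direction turns in the $xy$-plane. The same holds for its projection to the $xy$-plane, viewed as a drawing of the tree with crossings.
\end{proposition}
\begin{proof}
Let $o$ be the origin. For $i=1,\dots,k$, take the vertices
\[
q_i=(i,\;2k^2+i^2,\;i),\qquad p_i=(-i,\;-2k^2-i^2,\;i),
\]
and the edges $oq_i$ and $q_ip_i$. The ratios $(2k^2+i^2)/i$ are distinct, so the $k$ branches lie in distinct planes through the $z$-axis. Branch $i$ meets this axis only at $o$ and $(0,0,i)$. Hence the tree is embedded.

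Consider the function $y-tx$ for $0\le t\le2k$. Its value is $w_i(t)=2k^2+i^2-ti>0$ at $q_i$ and $-w_i(t)$ at $p_i$. Suppose that $w_{i_1}(t)<\dots<w_{i_k}(t)$. For $j\ge1$, the vertex $q_{i_{j+1}}$ merges the component of $o$, whose lowest point is then $p_{i_j}$, with the component of the lower vertex $p_{i_{j+1}}$. So $\{p_{i_j},q_{i_{j+1}}\}$ is a persistence pair.

For $i\ne j$, the functions $w_i$ and $w_j$ cross at $t=i+j$, and no third one takes the same value there. They are thus consecutive on both sides of this time, once in each order. Hence $\{p_i,q_j\}$ is a persistence pair for all $i\ne j$.
\end{proof}

\section{Discussion}

In the plane, the persistence pairs of all directions fit into one nested family along each boundary curve. As a result, the whole transform is no larger than the shape, up to a constant factor, and it can be computed in the time it takes to sort the vertices in one direction. The gain comes from avoiding switches. Our results do not improve the cost of a single switch in an arbitrary graph filtration.

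Several questions remain. If the pieces need not be sorted, can they be computed in linear time for a simple polygon? The related Douglas--Peucker recursion can be carried out in $O(n\log^*n)$ time~\cite{HS98}. How does the number of pieces grow with the number of crossings in a drawing? For general graphs and for shapes in $\R^3$, where the vineyard can have quadratic size, is there an algorithm whose time is subquadratic whenever the output is? Finally, it would be useful to know whether the nested structure speeds up the exact computation of bottleneck or Wasserstein distances between two transforms.

\end{document}
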